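\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\rad}{rad}

\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\FM}{\mathcal{FM}}
\newcommand{\pp}{\mathbf p}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}

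\title{Modules with locally free precovers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF$ be any class of countably presented modules over any ring, $\cL$ the class of all locally $\cF$-free modules, and $\hL$ the class of their direct summands. We prove that every module with an $\cL$-precover has an $\hL$-cover, and that a direct limit of modules from $\cL$, of arbitrary size, has an $\cL$-precover only if it lies in $\hL$. It follows that $\cL$ is precovering if and only if $\hL$ is closed under direct limits. A module which is flat, or is a module over a semiprimitive ring, has a flat Mittag-Leffler precover only if it is itself flat Mittag-Leffler. Over an indecomposable hereditary artin algebra of infinite representation type, only the locally Baer modules have locally Baer precovers.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\mathcal X$ be a class of modules. A morphism $f\colon A\to M$ with $A\in\mathcal X$ is an \emph{$\mathcal X$-precover} of $M$ if $\Hom_R(X,f)$ is surjective for all $X\in\mathcal X$. It is an \emph{$\mathcal X$-cover} if, in addition, every endomorphism $e$ of $A$ with $fe=f$ is invertible. The class $\mathcal X$ is \emph{(pre)covering} if all modules have $\mathcal X$-(pre)covers.

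The standard examples of non-precovering classes consist of locally free modules. Given a class $\cF$ of countably presented modules, a module is \emph{locally $\cF$-free} if it is the directed union of a system of countably $\cF$-filtered submodules which is closed under unions of countable chains. We write $\cL$ for the class of these modules, and $\hL$ for the class of their direct summands. When $\cF$ consists of the countably generated projective modules, $\cL$ is the class $\FM$ of all flat Mittag-Leffler modules \cite{HT}.

Bazzoni and \v S\v tov\'\i\v cek \cite{BS} showed that $\FM$ is not precovering over a countable ring which is not right perfect. Sl\'avik and Trlifaj \cite[Theorem 5.1]{ST} extended this to the classes $\cL$ induced by non-$\Sigma$-pure-split tilting modules over countable rings, under additional assumptions on $\cL$. \v Saroch \cite[Lemma 3.2]{S2} then proved, for all rings and all $\cF$, that a \emph{countable} direct limit of modules from $\cF$ (a \emph{Bass module}) has no $\cL$-precover unless it lies in $\hL$. His lemma decides whether $\cL$ is precovering when $\cF$ comes from a cotorsion pair whose right hand class is closed under direct limits \cite[Theorems 4.3 and 5.2]{AST}, and the same method works for flat relative Mittag-Leffler modules \cite{BT}.

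These results leave two questions. Which modules have $\cL$-precovers? And when is $\cL$ precovering, if $\cF$ is arbitrary? Bass modules are too small to answer the first question, and they do not suffice for the second one either (Example \ref{sharp}).

\medskip
Our main result removes the countability assumption from \v Saroch's lemma: \emph{an arbitrary direct limit of modules from $\hL$ has an $\cL$-precover if and only if it lies in $\hL$} (Theorem \ref{main}). Nothing is assumed about the ring or the class $\cF$. This answers the second question: $\cL$ is precovering exactly when $\hL$ is closed under direct limits, or equivalently, when $\hL$ is covering, or deconstructible (Theorem \ref{global}). We note that for general classes, being covering need not imply closure under direct limits, at least under $V=L$ \cite{Z}. As for modules that are not direct limits of modules from $\hL$, we prove that \emph{any single module with an $\cL$-precover has an $\hL$-cover} (Theorem \ref{cover}).

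In Section 1 we treat well-ordered direct limits by means of tree modules of uncountable height. These modules, and the counting argument applied to them, are due to \v Saroch \cite[\S\S3--4]{S1}, who extended the construction of \cite{ST}. Cort\'es-Izurdiaga \cite{C} used a similar extension for totally ordered direct limits of flat Mittag-Leffler modules. The difficulty is that a large direct limit of modules from $\cF$ comes as a well-ordered limit of smaller direct limits, and these need not be locally free. Accordingly, the criterion for $\theta$-presented modules in \cite[Corollary 4.3]{S1} assumes that the class already contains all the smaller direct limits. In Section 3 we use the precover itself to replace such a well-ordered system by one consisting of locally free modules. Covers are constructed in Section 2.

The last two sections contain applications. Over any ring, a module has a Mittag-Leffler precover only if it is Mittag-Leffler, and a flat module has an $\FM$-precover only if it lies in $\FM$ (Corollary \ref{ML}). Over a semiprimitive ring, the latter holds for all modules (Theorem \ref{radical}). Over a countable or a commutative noetherian ring, a module has an $\FM$-precover if and only if its flat cover is Mittag-Leffler (Theorem \ref{noeth}); this last description is not claimed for arbitrary rings, see Remark \ref{limits}. Finally, the class of locally Baer modules is known not to be precovering \cite{ST,AST}. We show that no module outside this class has a locally Baer precover (Theorem \ref{baer}). All proofs are in ZFC.

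\section*{Preliminaries}

Modules are right modules over a ring $R$ with unit. For a class $\mathcal X$, we denote by $\varinjlim\mathcal X$ the class of all direct limits of modules from $\mathcal X$, and by $\mathcal X^\perp$ the class of all $K$ with $\Ext^1_R(X,K)=0$ for each $X\in\mathcal X$. A module is \emph{$\mathcal X$-filtered} if it is the union of a continuous well-ordered chain of submodules which starts at $0$ and has consecutive factors in $\mathcal X$. The class $\mathcal X$ is \emph{deconstructible} if, for some cardinal $\kappa$, each of its modules is filtered by $\leq\kappa$-presented modules from $\mathcal X$. Our general reference is \cite{GT}.

We work in a setting slightly wider than that of the Introduction. Throughout, $\cC$ is a class of countably presented modules which contains $0$ and is closed under isomorphisms and countable direct sums. A \emph{witness} for a module $M$ is a set $\cS$ of submodules of $M$ such that
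\begin{itemize}
\item[(S1)] $\cS\subseteq\cC$;
\item[(S2)] every countable subset of $M$ lies in a member of $\cS$;
\item[(S3)] $\cS$ contains $0$ and the union of each countable chain of its members.
\end{itemize}
We let $\cL$ be the class of all modules that have a witness, and $\hL$ the class of their direct summands. Both are closed under direct sums. Every $\cL$-precover is an $\hL$-precover, and an $\hL$-precover becomes an $\cL$-precover when extended by zero to a suitable complement.

By the \emph{filtered case} we mean that $\cC$ is the class of all modules with an $\cF$-filtration of countable length, for a class $\cF$ of countably presented modules. Then $\cL$ is the class of all locally $\cF$-free modules, and every $\cL$-filtered module is in $\cL$ \cite[Theorem 2.4]{ST}. Adding complements of the consecutive factors, we see that every $\hL$-filtered module is in $\hL$.

We will use two elementary facts.

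\smallskip
(P1) Let $M=\varinjlim_{i\in I}M_i$. For directed subsets $J\subseteq J'$ of $I$, put $M_J=\varinjlim_{i\in J}M_i$, and let $m_{J'J}\colon M_J\to M_{J'}$ and $m_J\colon M_J\to M$ be the canonical maps. If $\mu$ is an infinite cardinal, then $M$ is the $\mu^+$-directed limit of the $M_J$ with $|J|\leq\mu$. So if $X$ is $\leq\mu$-presented, each morphism $X\to M$ factors through some $m_J$ with $|J|\leq\mu$, and two morphisms $X\to M_J$ equalized by $m_J$ are equalized by some $m_{J'J}$ with $|J'|\leq\mu$. If all $M_i$ are countably presented and $|J|\leq\mu$, then $M_J$ is $\leq\mu$-presented.

\smallskip
(P2) Let $e$ be an idempotent endomorphism of a module $L$ with a witness $\cS$. By (S2) and (S3), each countable subset of $L$ lies in some $S\in\cS$ with $e(S)\subseteq S$. For such $S$, the modules $e(S)$ are direct summands of modules from $\cC$. They form a directed set of submodules of $e(L)$, and each countable subset of $e(L)$ lies in one of them.

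\section{Trees and well-ordered direct limits}

Let $\theta$ be an infinite regular cardinal, and $(X_\alpha,g_{\beta\alpha}\mid\alpha\leq\beta<\theta)$ a direct system with the limit $(N,g_\alpha\mid\alpha<\theta)$. No continuity is required. We recall the tree module of \cite[\S3]{S1} in a form suited to our purpose.

\begin{definition}\label{tree}
Let $\lambda$ be an infinite cardinal. A \emph{node} is a map $\sigma\colon\ell(\sigma)\to\lambda$ where $\ell(\sigma)<\theta$ is an ordinal, and a \emph{branch} is a map $\nu\colon\theta\to\lambda$. The set of all branches is denoted by $B$. For distinct $\nu,\nu'\in B$, let $\Delta(\nu,\nu')$ be the least $\delta$ with $\nu\rest\delta\neq\nu'\rest\delta$.

For $\nu\in B$ and $\alpha<\theta$, define a monomorphism $\iota_{\nu\alpha}\colon X_\alpha\to\prod_\sigma X_{\ell(\sigma)}$ as follows: the coordinate of $\iota_{\nu\alpha}(x)$ at $\nu\rest\beta$ is $g_{\beta\alpha}(x)$ for $\alpha\leq\beta<\theta$, and all other coordinates are zero. Put
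$$L=\sum_{\nu\in B,\ \alpha<\theta}\Img\iota_{\nu\alpha},\qquad
D=\sum_{\nu\in B,\ \alpha\leq\beta<\theta}\Img(\iota_{\nu\alpha}-\iota_{\nu\beta}g_{\beta\alpha}).$$
\end{definition}

Observe that the map $\iota_{\nu\alpha}-\iota_{\nu\beta}g_{\beta\alpha}$ depends on $\nu$ only through the nodes $\nu\rest\gamma$ with $\gamma<\beta$. The next lemma is a variant of \cite[Lemma 3.4(3)]{S1}.

\begin{lemma}\label{decomp}
Let $\nu_n$ $(n<m)$ be distinct branches, where $0<m\leq\omega$. Put $\delta_0=0$, and $\delta_n=\max_{k<n}\Delta(\nu_k,\nu_n)$ for $n>0$. Let $E\subseteq\theta$ contain all the $\delta_n$, and let $S_\alpha\subseteq X_\alpha$ $(\alpha\in E)$ be submodules with $g_{\beta\alpha}(S_\alpha)\subseteq S_\beta$ for $\alpha\leq\beta$ in $E$. Then
$$\sum_{n<m}\ \sum_{\alpha\in E}\iota_{\nu_n\alpha}(S_\alpha)=\bigoplus_{n<m}\ \bigoplus_{\delta_n\leq\alpha\in E}\iota_{\nu_n\alpha}(S_\alpha).$$
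\end{lemma}
\begin{proof}
Let $\alpha<\delta=\delta_n$, and take $k<n$ with $\delta=\Delta(\nu_k,\nu_n)$. By the observation above,
$$\iota_{\nu_n\alpha}=\iota_{\nu_n\delta}g_{\delta\alpha}+\iota_{\nu_k\alpha}-\iota_{\nu_k\delta}g_{\delta\alpha}.$$
Induction on $n$ now shows that the terms on the right hand side of our formula generate the left hand side.

Consider a finite sum $\sum\iota_{\nu_n\alpha}(x_{n\alpha})$ over pairs with $\alpha\geq\delta_n$, where not all $x_{n\alpha}$ vanish. Take the largest $n$, and for this $n$ the least $\alpha$, with $x_{n\alpha}\neq0$. The node $\nu_n\rest\alpha$ lies on no $\nu_k$ with $k<n$, so the coordinate of the sum at this node is $x_{n\alpha}\neq 0$. This proves independence.
\end{proof}

\begin{lemma}\label{treefree}
If $X_\alpha\in\cL$ for all $\alpha<\theta$, and $g_0\neq0$, then $L\in\cL$.
\end{lemma}
\begin{proof}
Fix witnesses $\cS_\alpha$ for the $X_\alpha$, and $z\in X_0$ with $g_0(z)\neq0$. A \emph{frame} is a triple $\Phi=(C,E,(S_\alpha)_{\alpha\in E})$ such that
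\begin{itemize}
\item $C$ is a non-empty countable set of branches;
\item $E$ is a countable subset of $\theta$ containing $0$ and all $\Delta(\nu,\nu')$ for $\nu\neq\nu'$ in $C$;
\item $S_\alpha\in\cS_\alpha$, $z\in S_0$, and $g_{\beta\alpha}(S_\alpha)\subseteq S_\beta$ for $\alpha\leq\beta$ in $E$.
\end{itemize}
Put $U_\Phi=\sum_{\nu\in C,\,\alpha\in E}\iota_{\nu\alpha}(S_\alpha)$. We show that the modules $U_\Phi$, together with $0$, form a witness for $L$.

Condition (S1) holds by Lemma \ref{decomp}. For (S2), note that a countable subset of $L$ lies in the submodule generated by the sets $\iota_{\nu\alpha}(Z_\alpha)$ $(\nu\in C,\ \alpha\in E)$, where $C$ and $E$ are as above, the $Z_\alpha\subseteq X_\alpha$ are countable, and $z\in Z_0$. By recursion on $\alpha\in E$, choose $S_\alpha\in\cS_\alpha$ containing $Z_\alpha$ and the countably many countably generated modules $g_{\alpha\gamma}(S_\gamma)$, $\gamma\in E\cap\alpha$. This gives the required frame.

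For (S3), we claim that $U_\Phi\subseteq U_{\Phi'}$ implies $C\subseteq C'$, $E\subseteq E'$, and $S_\alpha\subseteq S'_\alpha$ for all $\alpha\in E$. Let $\nu\in C$. The element $\iota_{\nu0}(z)$ is non-zero at every node of $\nu$, while each element of $U_{\Phi'}$ is supported on finitely many branches from $C'$. Hence $\nu\in C'$. Enumerate $C'$ starting with $\nu_0=\nu$, and apply Lemma \ref{decomp} both to $\Phi'$ and to $(C',\theta,(X_\alpha)_{\alpha<\theta})$. Comparing the two decompositions, we see that $U_{\Phi'}\cap\Img\iota_{\nu\alpha}$ equals $\iota_{\nu\alpha}(S'_\alpha)$ if $\alpha\in E'$, and is zero otherwise. As $0\neq g_{\alpha0}(z)\in S_\alpha$ for each $\alpha\in E$, the claim follows.

So a countable chain of modules $U_\Phi$ comes from a chain of frames ordered by componentwise inclusion. The componentwise union of these frames is a frame, and its module is the union of the given chain.
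\end{proof}

We combine this with the counting argument of \cite[Lemma 4.1]{S1} and \cite[Lemma 3.2]{S2}.

\begin{lemma}\label{lift}
Let $N$ be the direct limit of a well-ordered direct system of modules from $\hL$.
\begin{enumerate}
\item Let $f\colon A\to M$ be a morphism such that $\Hom_R(X,f)$ is surjective for all $X\in\cL$. Then $\Hom_R(N,f)$ is surjective.
\item $\Ext^1_R(N,K)=0$ for each $K\in\cL^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $N\neq0$ and that the system has no last term. Passing to a cofinal subsystem, we arrange that it is indexed by an infinite regular cardinal $\theta$ and that $g_0\neq0$. Adding to each term a complement, on which the maps $g_{\beta\alpha}$ with $\alpha<\beta$ are zero, we also arrange that $X_\alpha\in\cL$ for all $\alpha$.

Let $\lambda$ be a strong limit cardinal of cofinality $\theta$, greater than $\theta$, $|A|$ and all $|X_\alpha|$. Then $\lambda^{<\theta}=\lambda$ and $\lambda^\theta=2^\lambda$. So in Definition \ref{tree} we have $|D|\leq\lambda$ and $|B|=2^\lambda$, and $L\in\cL$ by Lemma \ref{treefree}.

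For $\nu\in B$ and $y\in L$, the element $g_\beta(y_{\nu\rest\beta})$ of $N$ is independent of $\beta$ for large $\beta<\theta$; call it $p_\nu(y)$. Then $p_\nu\iota_{\nu\alpha}=g_\alpha$, and $p_\nu\iota_{\nu'\alpha}=0$ for $\nu'\neq\nu$. In particular, each $y$ is killed by all but finitely many $p_\nu$.

Let $h\in\Hom_R(N,M)$. For each $Z\subseteq B$, choose $\varphi_Z\colon L\to A$ with $f\varphi_Z=h\sum_{\nu\in Z}p_\nu$. Since $|\Hom_R(D,A)|\leq2^\lambda<2^{|B|}$, there are $Z\neq Z'$ such that $\psi=\varphi_Z-\varphi_{Z'}$ vanishes on $D$. By symmetry, we may assume that there is $\nu\in Z\setminus Z'$. Then $\psi\iota_{\nu\alpha}=\psi\iota_{\nu\beta}g_{\beta\alpha}$ for all $\alpha\leq\beta$, so there is $k\colon N\to A$ with $kg_\alpha=\psi\iota_{\nu\alpha}$ for all $\alpha$. As $fkg_\alpha=hg_\alpha$ for all $\alpha$, we get $fk=h$.

(2) Apply (1) to the projection $Q\to Q/K$, where $Q$ is an injective module containing $K$.
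\end{proof}

\section{Precovers and covers}

Enochs \cite{E} obtained covers from precovers for classes closed under direct limits. The class $\hL$ usually lacks this closure property, but Lemma \ref{lift} allows us to return from a well-ordered direct limit to the precover. We pair a stabilization argument in the spirit of \cite{E} with the familiar Ramsey-theoretic way of finding idempotents in semigroups.

\begin{theorem}\label{cover}
A module has an $\cL$-precover if and only if it has an $\hL$-cover.
\end{theorem}
\begin{proof}
The if-part is clear. Let $f\colon A\to M$ be an $\cL$-precover. Consider the monoid $H=\{e\in\End_R(A)\mid fe=f\}$, and put $\mu=|H|+\aleph_0$. By a \emph{system of length $\delta$} we mean a direct system $(e_{\beta\alpha}\mid\alpha\leq\beta<\delta)$ of copies of $A$ with all $e_{\beta\alpha}\in H$.

A system of length $\delta+1$ extends to one of length $\delta+2$ with any prescribed $e_{\delta+1,\delta}\in H$. A system of limit length $\delta$ extends to one of length $\delta+1$. Indeed, if $(N,g_\alpha)$ is its direct limit, there is $h\colon N\to M$ with $hg_\alpha=f$ for all $\alpha$. Lemma \ref{lift} gives $k\colon N\to A$ with $fk=h$, and we put $e_{\delta\alpha}=kg_\alpha$. So we can construct systems of any length by recursion, with a free choice at the successor steps. We do this twice.

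First, there is $u\in H$ such that
\begin{equation}\label{minimal}
u\in Hvu\quad\text{for all }v\in H.
\end{equation}
Otherwise, choose for each $u\in H$ some $v(u)\in H$ with $u\notin Hv(u)u$, and construct a system of length $\mu^+$ with $e_{\alpha+1,\alpha}=v(e_{\alpha0})$. For $\alpha<\beta$ we have $e_{\beta0}\in Hv(e_{\alpha0})e_{\alpha0}$, so $e_{\beta0}\neq e_{\alpha0}$. This contradicts $|H|\leq\mu$.

Next, fix $u$ as in \eqref{minimal}, and construct a system of length $(2^\mu)^+$ with $e_{\alpha+1,\alpha}=u$ for all $\alpha$. Colour each pair $\alpha<\beta$ by $e_{\beta\alpha}\in Hu$. The Erd\H os--Rado theorem $(2^\mu)^+\to(\mu^+)^2_\mu$ \cite{ER} yields $\alpha<\beta<\gamma$ with $e_{\beta\alpha}=e_{\gamma\beta}=e_{\gamma\alpha}$. The common value is an idempotent $e\in Hu$.

Let $v\in eHe$. Then $v\in Hu$, so $u\in Hv$ by \eqref{minimal}, and hence $e=wv$ for some $w\in H$. Thus $(ewe)v=e$. Every element of the monoid $eHe$ therefore has a left inverse, so $eHe$ is a group.

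Since $fe=f$, the restriction $f'$ of $f$ to the direct summand $e(A)$ is an $\hL$-precover of $M$. The endomorphisms $v$ of $e(A)$ with $f'v=f'$ are the restrictions of the elements of $eHe$, so they are invertible.
\end{proof}

\begin{corollary}\label{special}
In the filtered case, assume that $R\in\hL$. Then each $\hL$-cover is surjective and has its kernel in $\cL^\perp$. A module has an $\cL$-precover if and only if it is isomorphic to $A/K$ with $A\in\hL$ and $K\in\cL^\perp$.
\end{corollary}
\begin{proof}
The class $\hL$ contains $R$ and is closed under extensions, so the first claim is Wakamatsu's Lemma \cite[5.13]{GT}. Theorem \ref{cover} now gives the only-if part of the second claim. Conversely, $A\to A/K$ is an $\hL$-precover whenever $A\in\hL$ and $K\in\cL^\perp$.
\end{proof}

\section{Direct limits and approximations}

We now pass from well-ordered direct limits to arbitrary ones. For this we need locally free submodules of prescribed size.

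\begin{lemma}\label{small}
Let $A\in\cL$, and let $\mu$ be an infinite cardinal. Each $\leq\mu$-generated submodule of $A$ lies in a $\leq\mu$-presented submodule which belongs to $\cL$.
\end{lemma}
\begin{proof}
A witness $\cS$ for $A$ is directed. Choose a directed subset $\cS'\subseteq\cS$ of cardinality $\leq\mu$ whose union $A'$ contains the given submodule. Then $A'$ is $\leq\mu$-presented. Each countable subset of $A'$ lies in the union of a countable chain from $\cS'$, and this union belongs to $\cS$. So $\{S\in\cS\mid S\subseteq A'\}$ is a witness for $A'$.
\end{proof}

The key step is the following splitting criterion.

\begin{lemma}\label{split}
Let $f\colon A\to M$ be an $\cL$-precover such that $\Hom_R(X,f)$ is surjective for each countably presented module $X$. Then $f$ is a split epimorphism.
\end{lemma}
\begin{proof}
Write $M=\varinjlim_{i\in I}M_i$ with all $M_i$ finitely presented, and use the notation of (P1). We prove by induction on $|J|$ that $m_J$ factors through $f$ for every directed $J\subseteq I$. For $J=I$, this is our assertion. For countable $J$, it holds by assumption.

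Let $J=\{j_\alpha\mid\alpha<\mu\}$, where $\mu=|J|$ is uncountable, and put $\mu_\alpha=|\alpha|+\aleph_0<\mu$. We construct an increasing chain $(J_\alpha\mid\alpha<\mu)$ of directed subsets of $I$, not necessarily contained in $J$, such that $|J_\alpha|\leq\mu_\alpha$, $j_\alpha\in J_{\alpha+1}$, and $m_{J_{\alpha+1}J_\alpha}$ has a factorization
\begin{equation}\label{zigzag}
M_{J_\alpha}\overset{s_\alpha}{\longrightarrow}L_\alpha\overset{t_\alpha}{\longrightarrow}M_{J_{\alpha+1}}\qquad\text{with }L_\alpha\in\cL.
\end{equation}

Let $J_0=\{j_0\}$, and take unions at limit steps. Suppose that $J_\alpha$ is defined. As $|J_\alpha|<\mu$, the inductive hypothesis gives $s_\alpha\colon M_{J_\alpha}\to A$ with $fs_\alpha=m_{J_\alpha}$. By Lemma \ref{small}, $s_\alpha$ maps into a $\leq\mu_\alpha$-presented submodule $L_\alpha\in\cL$ of $A$. By (P1), $f\rest L_\alpha=m_{J'}t$ for a directed set $J'\supseteq J_\alpha\cup\{j_\alpha\}$ of cardinality $\leq\mu_\alpha$ and some $t\colon L_\alpha\to M_{J'}$. The maps $ts_\alpha$ and $m_{J'J_\alpha}$ are equalized by $m_{J'}$, and their domain is $\leq\mu_\alpha$-presented. So they are equalized by $m_{J_{\alpha+1}J'}$ for a directed set $J_{\alpha+1}\supseteq J'$ of cardinality $\leq\mu_\alpha$. With $t_\alpha=m_{J_{\alpha+1}J'}t$, we obtain \eqref{zigzag}.

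Let $J^*=\bigcup_{\alpha<\mu}J_\alpha$. By \eqref{zigzag}, the maps $s_\beta m_{J_\beta J_{\alpha+1}}t_\alpha\colon L_\alpha\to L_\beta$ $(\alpha<\beta<\mu)$ define a well-ordered direct system which is interleaved with $(M_{J_\alpha}\mid\alpha<\mu)$. Hence $M_{J^*}\cong\varinjlim_{\alpha<\mu}L_\alpha$. By Lemma \ref{lift}, $m_{J^*}$ factors through $f$, and so does $m_J=m_{J^*}m_{J^*J}$.
\end{proof}

We arrive at our main result.

\begin{theorem}\label{main}
A module $M\in\varinjlim\hL$ has an $\cL$-precover if and only if $M\in\hL$.
\end{theorem}
\begin{proof}
The if-part is clear. Let $M=\varinjlim_{i\in I}M_i$ with $M_i\in\hL$, and let $f$ be an $\cL$-precover of $M$. By (P1), a morphism from a countably presented module to $M$ factors through $m_J$ for a countable directed set $J$. Such a set has a cofinal well-ordered subset, so $m_J$ factors through $f$ by Lemma \ref{lift}. By Lemma \ref{split}, $f$ is a split epimorphism.
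\end{proof}

\begin{theorem}\label{global}
The following conditions are equivalent:
\begin{enumerate}
\item $\cL$ is precovering;
\item $\hL$ is closed under direct limits;
\item $\hL$ is covering.
\end{enumerate}
In the filtered case, they are also equivalent to
\begin{enumerate}
\item[(4)] $\hL$ is deconstructible.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{main} gives (1)$\Rightarrow$(2), and (3)$\Rightarrow$(1) is clear.

(2)$\Rightarrow$(3). By El Bashir's theorem \cite[Theorem 3.2]{EB}, a class closed under direct sums and direct limits is covering, provided that all its members are direct limits of modules from some fixed subset of the class. By (P2), a representative set of the direct summands of modules from $\cC$ is such a subset of $\hL$.

(4)$\Rightarrow$(1). Since all $\hL$-filtered modules lie in $\hL$, condition (4) says that $\hL$ is the class of all modules filtered by a certain set. Such classes are precovering \cite[7.21]{GT}.

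Finally, we derive (4) from (1) and (2). Put $\kappa=(|R|+2)^{\aleph_0}$, and let $0\neq X\in\hL$. By (P2), $X$ is the union of a directed set $\mathcal T$ of countably generated submodules from $\hL$. As $\kappa^{\aleph_0}=\kappa$, we can choose an increasing chain $(\mathcal T_\alpha\mid\alpha<\omega_1)$ of directed subsets of $\mathcal T$ of cardinality $\leq\kappa$, with unions $Y_\alpha\neq0$, which has the following property: if $G\subseteq R^{(\omega)}$ is a countably generated submodule, and a morphism $G\to Y_\alpha$ extends to $R^{(\omega)}\to X$, then it extends to $R^{(\omega)}\to Y_{\alpha+1}$. The module $Y=\bigcup_{\alpha<\omega_1}Y_\alpha$ has cardinality $\leq\kappa$, and $Y\in\hL$ by (2).

For $G$ as above, each morphism $R^{(\omega)}/G\to X/Y$ lifts to $X$. Indeed, it is induced by some $a\colon R^{(\omega)}\to X$ with $a(G)\subseteq Y$; the map $a\rest G$ extends to some $b\colon R^{(\omega)}\to Y$; and $a-b$ induces a lifting. The projection $X\to X/Y$ factors through any $\cL$-precover of $X/Y$, so (1) and Lemma \ref{split} give $X/Y\in\hL$. We can now repeat the construction in $X/Y$ and continue transfinitely, since by (2) the quotient stays in $\hL$ at limit steps. The result is a filtration of $X$ by $\leq\kappa$-presented modules from $\hL$.
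\end{proof}

When $\cC$ is closed under direct summands, we can bound the size of the modules needed to test these conditions.

\begin{theorem}\label{test}
Assume that $\cC$ is closed under direct summands.
\begin{enumerate}
\item $\cL$ is precovering if and only if all $\leq\aleph_1$-presented modules from $\varinjlim\cC$ have $\cL$-precovers.
\item If all right ideals of $R$ are countably generated, then $\cL$ is precovering if and only if $\cC$ is closed under countable direct limits.
\end{enumerate}
\end{theorem}
\begin{proof}
By (P2), the countably generated modules in $\hL$ belong to $\cC$. So by Theorem \ref{main}, a countable direct limit of modules from $\cC$ which has an $\cL$-precover lies in $\cC$. It remains to prove the two if-parts, and in both of them $\cC$ is closed under countable direct limits. Consequently, a module lies in $\cL$ as soon as each of its countable subsets is contained in a submodule from $\cC$. In particular, $\hL=\cL$ by (P2).

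By Theorem \ref{global}, it suffices to show that $M\in\cL$ whenever $M=\varinjlim_{i\in I}M_i$ with $M_i\in\cL$. We may assume that $M_i\in\cC$: replace $I$ by the set of pairs $(i,S)$, where $S$ belongs to a fixed witness for $M_i$, and let $(i,S)\leq(j,S')$ if $i\leq j$ and $S$ is mapped into $S'$. Then $M_J\in\cC$ for all countable directed $J\subseteq I$. Suppose that $M\notin\cL$. Then there is a countable directed set $J_0$ such that $m_J$ is not injective for any countable directed $J\supseteq J_0$.

In case (2), the kernels of these maps are countably generated. So there are countable directed sets $J_0\subseteq J_1\subseteq\cdots$ with $\Ker m_{J_n}=\Ker m_{J_{n+1}J_n}$. For their union $J$, the map $m_J$ is injective, a contradiction.

In case (1), extend $J_0$ to a continuous chain $(J_\alpha\mid\alpha<\omega_1)$ of countable directed sets such that no $m_{J_{\alpha+1}J_\alpha}$ is injective. Let $I'$ be its union, and put $n_\alpha=m_{I'J_\alpha}$. The module $M_{I'}$ is $\leq\aleph_1$-presented, so it lies in $\cL$ by Theorem \ref{main}. Given $\alpha$, choose a countably presented submodule $S$ of $M_{I'}$ containing $\Img n_\alpha$. For large $\beta<\omega_1$, the inclusion of $S$ has the form $n_\beta t$, where $t\colon S\to M_{J_\beta}$ satisfies $tn_\alpha=m_{J_\beta J_\alpha}$. Hence $\Ker n_\alpha=\Ker m_{J_\beta J_\alpha}$. Iterating the passage from $\alpha$ to $\beta$ countably many times and taking the supremum, we find $\gamma<\omega_1$ with $n_\gamma$ injective. This is impossible, as $n_\gamma=n_{\gamma+1}m_{J_{\gamma+1}J_\gamma}$.
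\end{proof}

\begin{example}\label{sharp}
Let $R$ be any ring with a right ideal $I$ which is not countably generated. Let $\cF=\cC$ be the class of all countably presented modules. All Bass modules lie in $\cC$, and every countably presented module is its own $\cL$-precover. But $R/I\in\varinjlim\cC\setminus\hL$, so $R/I$ has no $\cL$-precover. Thus $\aleph_1$ cannot be lowered in Theorem \ref{test}(1), and the assumption on $R$ in Theorem \ref{test}(2) cannot be weakened.
\end{example}

\section{Locally $T$-free and Mittag-Leffler precovers}

Let $T$ be a tilting module, $(\mathcal A,\mathcal B)$ the cotorsion pair induced by $T$, and $\cF$ the class of countably presented modules in $\mathcal A$. The locally $\cF$-free modules are called \emph{locally $T$-free}. Their class $\cL$ is closed under pure submodules \cite[Theorem 4.4]{AST}, so $\hL=\cL$. The class $\bar{\mathcal A}=\varinjlim\mathcal A=\varinjlim\cF$ is covering and contains $\cL$, see \cite{ST}.

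\begin{corollary}\label{tilting}
Let $T$ be a tilting module over any ring $R$.
\begin{enumerate}
\item A module from $\bar{\mathcal A}$ has a locally $T$-free precover if and only if it is locally $T$-free.
\item If $R$ is countable, then an arbitrary module has a locally $T$-free precover if and only if the domain of its $\bar{\mathcal A}$-cover is locally $T$-free.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) is a case of Theorem \ref{main}, and the if-part of (2) follows from $\cL\subseteq\bar{\mathcal A}$. For the converse, we use the equality $\cL^\perp=\bar{\mathcal A}^\perp$ from the proof of \cite[Theorem 5.1]{ST}. It needs only the countability of $R$: each module in $\bar{\mathcal A}$ is filtered by countably presented modules from $\bar{\mathcal A}$ \cite[6.17]{GT}, these are direct summands of Bass modules by (P1), and so Lemma \ref{lift}(2) and Eklof's Lemma \cite[6.2]{GT} apply. Now a module with an $\cL$-precover has a surjective $\cL$-cover with kernel in $\bar{\mathcal A}^\perp$, by Theorem \ref{cover} and Corollary \ref{special}. This map is an $\bar{\mathcal A}$-cover.
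\end{proof}

Recall that $M$ is \emph{Mittag-Leffler} if the canonical map $M\otimes_R\prod_iQ_i\to\prod_i(M\otimes_RQ_i)$ is injective for every family of left modules $Q_i$. The countably generated pure submodules of such a module are countably presented and pure-projective, and each countable subset lies in one of them \cite{RG}. Conversely, a module with a witness consisting of Mittag-Leffler modules is Mittag-Leffler \cite[Proposition 2.2]{HT}. So the Mittag-Leffler modules form the class $\cL$ associated with the class $\cC$ of countably presented pure-projective modules. Likewise, $\FM$ is the class of locally $T$-free modules for $T=R$.

\begin{corollary}\label{ML}
Let $R$ be any ring. A module has a Mittag-Leffler precover if and only if it is Mittag-Leffler. A flat module has an $\FM$-precover if and only if it is Mittag-Leffler.
\end{corollary}
\begin{proof}
Every module is a direct limit of finitely presented modules, and every flat module is a direct limit of finitely generated free modules. Apply Theorem \ref{main}.
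\end{proof}

For non-flat modules, we exploit the minimality provided by Theorem \ref{cover}. We denote the Jacobson radical by $\rad(R)$.

\begin{theorem}\label{radical}
If $f\colon A\to M$ is an $\FM$-cover, then $\Ker f\subseteq A\cdot\rad(R)$. In particular, if $\rad(R)=0$, then a module has an $\FM$-precover if and only if it is flat Mittag-Leffler.
\end{theorem}
\begin{proof}
Let $x\in\Ker f$, and let $P$ be a pure projective submodule of $A$ containing $x$. By the Dual Basis Lemma, it suffices to prove that $b(x)\in\rad(R)$ for each $b\in\Hom_R(P,R)$.

Let $r\in R$, $y=xr$, and $c=b(y)$. The map $j\colon R\to P\oplus R$, $j(v)=(yv,(1-c)v)$, has the left inverse $(p,w)\mapsto b(p)+w$. So $j(R)$ is pure in $A\oplus R$, and $A'=(A\oplus R)/j(R)$ is flat. It is also Mittag-Leffler, being the quotient of a Mittag-Leffler module by a finitely generated submodule. (This is a diagram chase, because the canonical map in the definition is surjective for finitely generated modules.)

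Let $\varepsilon\colon A\to A'$ be the natural map. As $f(y)=0$, there is $f'\colon A'\to M$ with $f'\varepsilon=f$. Write $f'=fk$. Then $k\varepsilon$ is an automorphism of $A$, so $\varepsilon$ is a split monomorphism.

If $(1-c)v=0$, then $\varepsilon(yv)=0$, so $j(v)=0$ and $v=0$. Moreover, $R/(1-c)R$ is the cokernel of $\varepsilon$, so it is flat and finitely presented, hence projective. Thus left multiplication by $1-c$ is a split monomorphism, that is, $u(1-b(x)r)=1$ for some $u\in R$. Then $(1+rub(x))(1-rb(x))=1$. As $r$ was arbitrary, $b(x)\in\rad(R)$.

The final claim follows by Theorem \ref{cover}, since $\FM$-covers are surjective.
\end{proof}

Non-trivial $\FM$-precovers can exist when $\rad(R)\neq0$. For instance, over a complete commutative noetherian local ring, the projective cover of a finitely generated module has a pure-injective kernel, so it is a flat cover. Over the following rings, all examples come from flat covers. Recall that $K$ is \emph{cotorsion} if $\Ext^1_R(F,K)=0$ for all flat $F$.

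\begin{theorem}\label{noeth}
Let $R$ be a countable ring or a commutative noetherian ring. A module has an $\FM$-precover if and only if the domain of its flat cover is Mittag-Leffler.
\end{theorem}
\begin{proof}
The if-part is clear, and the countable case is Corollary \ref{tilting}(2) for $T=R$. Let $R$ be commutative noetherian. By Theorem \ref{cover}, it suffices to show that the kernel of each $\FM$-cover is cotorsion. Since $R[s^{-1}]$ is a countable direct limit of copies of $R$, Corollary \ref{special} and Lemma \ref{lift}(2) reduce this to the following claim:

\emph{If $K\subseteq A\in\FM$ and $\Ext^1_R(R[s^{-1}],K)=0$ for all $s\in R$, then $K$ is cotorsion.}

Every element of $A$ lies in a pure projective submodule. So $\Ass K\subseteq\Ass R$ is finite, and we can use induction on its cardinality. We may assume that $K\neq0$.

Let $s\in R$ and $K^s=\bigcap_ns^nK$. By Krull's Intersection Theorem, some element $t=1-sr$ annihilates $\bigcap_ns^nR$. Using pure projective submodules again, we see that $t$ annihilates $\bigcap_ns^nA$, and hence $K^s$. Conversely, an element of $K$ annihilated by a power of $t$ lies in $K^s$. So $K^s$ is the kernel of both $t$ and $t^2$ on $K$, whence $K^s\cap tK=0$.

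Let $x\in K$. By the standard free presentation of $R[s^{-1}]$, the vanishing of $\Ext^1_R(R[s^{-1}],K)$ yields $y_n\in K$ with $y_n-sy_{n+1}=r^nx$ for all $n<\omega$. Then $y_0\equiv\sum_{i<n}(sr)^ix$, and so $ty_0\equiv x$, modulo $s^nK$ for each $n$. We have proved that
$$K=K^s\oplus tK.$$

The associated primes of $K^s$ contain $t$, and those of $tK$ do not. So if both summands are non-zero for some $s$, the inductive hypothesis applies to each of them. Otherwise, take a maximal ideal $\mathfrak m$ containing the annihilator of $K$. For $s\in\mathfrak m$ we have $t\notin\mathfrak m$, so $tK\neq0$ and $K^s=0$. Thus
$$\Hom_R(R[s^{-1}],K)=0=\Ext^1_R(R[s^{-1}],K)\quad\text{for all }s\in\mathfrak m.$$
Modules with this property, the $\mathfrak m$-contramodules, are cotorsion by \cite[Theorem 9.3]{P}.
\end{proof}

\begin{remark}\label{limits}
Over general rings, every module allowed by Corollary \ref{special} may have to be taken into account as a kernel. Let $R$ be commutative, $K\in\FM^\perp$, and let $R'=R\ltimes K$ be the trivial extension. If $F$ is a flat $R'$-module, then $\Ext^1_{R'}(F,K)\cong\Ext^1_R(F\otimes_{R'}R,K)$, and $F\otimes_{R'}R$ is Mittag-Leffler over $R$ whenever $F$ is so over $R'$. Hence the projective cover $R'\to R$ is an $\FM$-cover over $R'$. It is a flat cover only if $K$ is a cotorsion $R$-module. So the conclusion of Theorem \ref{noeth} can hold for all the rings $R\ltimes K$ only if $\FM^\perp$ is the class of all cotorsion $R$-modules. Sufficient conditions for that equality are given in \cite{BS} and \cite{C}.
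\end{remark}

\section{Locally Baer precovers}

In this section, $R$ is an indecomposable hereditary artin algebra of infinite representation type, of any cardinality, and $\cF=\pp$ is the class of finitely generated preprojective modules. The modules in $\cL$ are called \emph{locally Baer}. We use the following standard facts \cite[Chapter VIII]{ARS}, where $\tau$ is the Auslander--Reiten translation.
\begin{itemize}
\item The indecomposable modules in $\pp$ are the $\tau^{-n}P$, for $n<\omega$ and $P$ indecomposable projective. They are pairwise non-isomorphic and form one component of the Auslander--Reiten quiver. The functor $\tau^{-1}\colon\pp\to\pp$ is fully faithful.
\item For $Y\in\pp$, only finitely many finitely generated indecomposable modules $X$ satisfy $\Hom_R(X,Y)\neq0$, and they all lie in $\pp$. In particular, $\pp$ is closed under submodules and extensions.
\item For $X,U\in\pp$, the group $\Ext^1_R(X,U)$ is dual to $\Hom_R(\tau^{-1}U,X)$.
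\end{itemize}
Intersecting filtrations with a submodule, we see that a module is locally Baer if and only if all its countably generated submodules are countably $\pp$-filtered. So $\cL$ is closed under submodules, and $\hL=\cL$.

The $\tau$-orbit found in the next proof is a mono-orbit. Such orbits go back to D.~Baer, and they were used in \cite[\S7]{AST} to exhibit a Bass module with no locally Baer precover.

\begin{lemma}\label{orbit}
For each $0\neq U\in\pp$, there is a chain $X_0\subseteq X_1\subseteq\cdots$ of modules from $\pp$, with union $G$, such that $\Ext^1_R(G,U)\neq0$, and $\Hom_R(G,Y)=0=\Hom_R(X_i/X_0,Y)$ for all $Y\in\pp$ and $i<\omega$.
\end{lemma}
\begin{proof}
Call $0\neq X\in\pp$ \emph{critical} if every non-zero morphism from $X$ to a module in $\pp$ is injective. Equivalently, the composition of any two non-zero morphisms $W\to X\to Y$ in $\pp$ is non-zero. Critical modules are indecomposable, and $X$ is critical whenever $\tau^{-1}X$ is. Each non-zero module in $\pp$ has a critical quotient, namely a non-zero preprojective quotient of least length. Hence there are infinitely many critical modules. So there is an indecomposable projective module $P$ such that all $Z_n=\tau^{-n}P$ are critical.

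Let $\mathcal Z$ be the class of all $V\in\pp$ with $\Hom_R(V,Z_n)=0$ for almost all $n$. It is closed under extensions and direct summands, and $V\in\mathcal Z$ if and only if $\tau^{-1}V\in\mathcal Z$. The almost split sequences show that along with an indecomposable module, $\mathcal Z$ contains all its neighbours in the Auslander--Reiten quiver. As $R\notin\mathcal Z$, we conclude that $\mathcal Z$ contains no non-zero module.

We can therefore choose $n_0<n_1<\cdots$ so that the modules $X_i=Z_{n_i}$ satisfy $\Hom_R(\tau^{-1}U,X_0)\neq0$ and $\Hom_R(X_i,X_{i+1})\neq0$. Non-zero maps $X_i\to X_{i+1}$ are injective, and we use them to form the chain. Since $R$ is hereditary, $\Ext^1_R(G,U)$ maps onto $\Ext^1_R(X_0,U)\neq0$. Let $Y\in\pp$. Then $\Hom_R(X_i,Y)=0$ for large $i$, so $\Hom_R(G,Y)=0$. Finally, $\Hom_R(X_i/X_0,Y)=0$ because $X_i$ is critical.
\end{proof}

\begin{theorem}\label{baer}
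A module has a locally Baer precover if and only if it is locally Baer.
\end{theorem}
\begin{proof}
By Corollary \ref{special}, it suffices to prove that each $K\in\cL\cap\cL^\perp$ is zero.

Call a finitely generated module \emph{torsion} if it has no non-zero morphism to a module in $\pp$. Torsion modules are closed under quotients and extensions. For a finitely generated submodule $V$ of $K$, consider the directed set of all finitely generated $V'$ with $V\subseteq V'\subseteq K$ and $V'/V$ torsion. We claim that it has a largest element, which we denote by $\overline V$.

Otherwise, it contains a strictly increasing chain $(V_n\mid n<\omega)$. The union $C$ of this chain is $\pp$-filtered. By the Hill Lemma for filtrations with finitely presented factors \cite[7.10]{GT}, $V$ lies in a finitely generated submodule $W$ of $C$ such that $C/W$ is $\pp$-filtered. The image of $V_n/V$ in $C/W$ is both torsion and preprojective, so it is zero. Hence $C=W$ is finitely generated, a contradiction.

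Suppose that $K\neq0$. Take a finitely generated submodule $V\neq0$, and put $U=\overline V\in\pp$. Then $K/U$ has no non-zero torsion submodule, so all its finitely generated submodules lie in $\pp$. Let $G=\bigcup_iX_i$ be given by Lemma \ref{orbit} for $U$, and let $\varphi\colon G\to K/U$ be a morphism. Write $\varphi(X_0)=U'/U$. Since all $X_i/X_0$ are torsion, $\Img\varphi\subseteq\overline{U'}/U\in\pp$, so $\varphi=0$. We thus have an exact sequence
$$0=\Hom_R(G,K/U)\longrightarrow\Ext^1_R(G,U)\longrightarrow\Ext^1_R(G,K).$$
Its last term vanishes by Lemma \ref{lift}(2), which contradicts $\Ext^1_R(G,U)\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} L. Angeleri H\"ugel, J. \v Saroch, J. Trlifaj, \emph{Approximations and Mittag-Leffler conditions -- the applications}, Israel J. Math. 226 (2018), 757--780; arXiv:1612.01140.

\bibitem{ARS} M. Auslander, I. Reiten, S. O. Smal\o, \emph{Representation Theory of Artin Algebras}, Cambridge Univ. Press, Cambridge, 1995.

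\bibitem{BS} S. Bazzoni, J. \v S\v tov\'\i\v cek, \emph{Flat Mittag-Leffler modules over countable rings}, Proc. Amer. Math. Soc. 140 (2012), 1527--1533.

\bibitem{BT} A. Ben Yassine, J. Trlifaj, \emph{Flat relative Mittag-Leffler modules and approximations}, arXiv:2110.06792.

\bibitem{C} M. Cort\'es-Izurdiaga, \emph{The cotorsion pair generated by the class of flat Mittag-Leffler modules}, arXiv:1609.05302.

\bibitem{EB} R. El Bashir, \emph{Covers and directed colimits}, Algebr. Represent. Theory 9 (2006), 423--430.

\bibitem{E} E. E. Enochs, \emph{Injective and flat covers, envelopes and resolvents}, Israel J. Math. 39 (1981), 189--209.

\bibitem{ER} P. Erd\H os, R. Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. 62 (1956), 427--489.

\bibitem{GT} R. G\"obel, J. Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, 2nd ed., W. de Gruyter, Berlin, 2012.

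\bibitem{HT} D. Herbera, J. Trlifaj, \emph{Almost free modules and Mittag-Leffler conditions}, Adv. Math. 229 (2012), 3436--3467.

\bibitem{P} L. Positselski, \emph{Contraadjusted modules, contramodules, and reduced cotorsion modules}, Moscow Math. J. 17 (2017), 385--455; arXiv:1605.03934.

\bibitem{RG} M. Raynaud, L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem{S1} J. \v Saroch, \emph{On the non-existence of right almost split maps}, Invent. Math. 209 (2017), 463--479; arXiv:1504.01631.

\bibitem{S2} J. \v Saroch, \emph{Approximations and Mittag-Leffler conditions -- the tools}, Israel J. Math. 226 (2018), 737--756; arXiv:1612.01138.

\bibitem{ST} A. Sl\'avik, J. Trlifaj, \emph{Approximations and locally free modules}, Bull. London Math. Soc. 46 (2014), 76--90. Numbering as in the preprint of October 2012, arXiv:1210.7097.

\bibitem{Z} C. Zhang, \emph{A counterexample to Enochs' conjecture under $V=L$}, arXiv:2609.25495.

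\end{thebibliography}

\end{document}
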